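\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ect}{E\mathcal{C}_{\mathbb{T}}}
\newcommand{\Gr}{\operatorname{Gr}}

\title[Elliptic cohomology of $\CP(V)$ by parity]{Rational circle-equivariant elliptic cohomology of $\CP(V)$ by a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Barucco's computation of the rational $\T$-equivariant elliptic cohomology of $\CP(V)$, for $V$ a complex representation of the circle group $\T$. If the first two weights of $V$ are chosen to be different, every standard cell of $\CP(V)$ other than the basepoint has cohomology only in odd degrees, and the answer is the sum of the contributions of the cells. The only property of elliptic cohomology that enters is its value on representation spheres. The same argument applies to Grassmannians.
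\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Circle-equivariant elliptic cohomology began as a sheaf-valued theory in the work of Grojnowski \cite{groj}. Greenlees \cite{greenlees} then attached to an elliptic curve $\cC$, equipped with a coordinate, a group-valued rational theory $\ect$. It is designed so that its values on representation spheres are the cohomology groups of line bundles on $\cC$. A natural next example is the space $\CP(V)$ of lines in a representation $V$, and this was settled by Barucco.

\begin{theorem}[{\cite[Theorem 1.1]{barucco:cpv}}]
\label{thm:main}
Let $\cC$ be an elliptic curve over $\C$, and let $V=\bigoplus_n\alpha_nz^n$ be a non-zero complex $\T$-representation of finite dimension, where $z$ is the natural representation. The reduced cohomology of $\CP(V)$ is as follows.
\begin{enumerate}
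\item If $V=\alpha z^n$ is isotypic, then $\ect^k(\CP(V))\cong\C^{\alpha-1}$ for all $k\in\Z$.
\item If $V$ is not isotypic, then
\[
\ect^k(\CP(V))\cong
\begin{cases}
0 & k\text{ even},\\
\C^d & k\text{ odd},
\end{cases}
\qquad\text{where}\quad d=\sum_{p<q}\alpha_p\alpha_q(p-q)^2 .
\]
\end{enumerate}
\end{theorem}

The proof in \cite{barucco:cpv} passes through the $\T^2$-equivariant theory of \cite{barucco:t2}. It compares the two theories by means of injective resolutions in their algebraic models, and then evaluates the answer on the surface $\cC\times\cC$ using intersection numbers, the Nakai--Moishezon criterion and Kodaira vanishing. The comparison theorem is of independent interest and we do not reprove it. Our purpose is to show that Theorem \ref{thm:main} needs none of these steps.

\subsection{Representation cells}
Writing $V$ as an ordered sum of lines gives a decomposition of $\CP(V)$ whose cells are discs of representations. This decomposition is classical: see Lewis \cite[Section 3]{lewis} and Cole, Greenlees and Kriz \cite[Section 3]{cgk:fgl}. The idea of choosing the order of the lines so as to control the boundary maps also goes back at least to Lewis, who used it for ordinary $\Z/p$-equivariant cohomology.

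The closest recent work is on stable splittings. For finite abelian groups, Basu, Doem and Nahak \cite[Theorem A]{bdn} show by a parity argument that projective spaces and Grassmannians are rationally and stably wedges of representation spheres. Lush \cite{lush} takes up the question for $\CP(V)$ and the circle, where stable maps between representation spheres occur in both parities; Theorem A of that paper also involves a choice of order, by multiplicity. We have seen only an extract of \cite{lush}, and cannot say whether Theorem \ref{thm:main} is deduced there. A deduction from such a splitting requires the cells, their cohomology, and a proof that the equivariant attaching maps vanish stably. Our proof of part (2) uses only the first two of these.

\subsection{The method of this paper}
We need the theorem with which Greenlees introduces the theory. Write $\cC[n]$ for the divisor of points killed by $n$.

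\begin{theorem}[{\cite[Theorem 1.1]{greenlees}}]
\label{thm:greenlees}
The $\T$-equivariant cohomology theory $\ect$ is $2$-periodic and multiplicative. Its coefficient ring is $\C[u,u^{-1}]\otimes\Lambda(\tau)$, with $u$ of degree $2$ and $\tau$ of degree $-1$. If $W=\bigoplus_na_nz^n$ has $W^\T=0$, and $D(W)=\sum_na_n\cC[n]$, then
\[
\ect^i(S^W)\cong H^i\bigl(\cC,\cO(-D(W))\bigr)\qquad(i=0,1).
\]
\end{theorem}

In particular the theory takes values in complex vector spaces, and $\ect^k(S^0)\cong\C$ for every $k$. We use nothing else about it. The proof is therefore the same for every coordinate, and for the presentation of the representing object given in \cite[Section 3]{barucco:cpv}.

A line bundle of negative degree has no sections. Hence the cohomology of $S^W$ lies in odd degrees as soon as $\T$ acts non-trivially on $W$. The only cells that could produce boundary maps are thus those with trivial action. The key observation is that, if the first two lines of $V$ are non-isomorphic, the basepoint is the only such cell.

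\subsection{Outline of the paper}
Section \ref{sec:cpv} contains the whole proof of Theorem \ref{thm:main}: part (1) is Lemma \ref{lem:isotypic} and part (2) is Theorem \ref{thm:general}. Section \ref{sec:gr} is a supplement, not needed for that proof. It extends part (2) to Grassmannians, a problem raised in the introduction of \cite{barucco:cpv}.

\subsection{Notation and Conventions}
Representations are unitary and of finite dimension. We call $W$ \emph{non-trivial} if $\T$ acts non-trivially on it, so trivial summands are allowed. The unit disc, unit sphere and one point compactification of $W$ are $B(W)$, $S(W)$ and $S^W\cong B(W)/S(W)$. For $W=z^{m_1}\oplus\dots\oplus z^{m_s}$ we put
\[
\delta(W):=m_1^2+\dots+m_s^2 .
\]
The theory $\ect^*$ is always reduced. For any fixed basepoint of $X$, the group $\ect^k(X)$ is isomorphic to the cokernel of the map $\ect^k(S^0)\to\ect^k(X_+)$ induced by $X\to\ast$. We may therefore choose whichever fixed basepoint we like.

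\section{Elliptic cohomology of $\CP(V)$}
\label{sec:cpv}

We begin with spheres.

\begin{lemma}
\label{lem:sphere}
If $W$ is non-trivial, then $\ect^k(S^W)$ is zero for $k$ even and has dimension $\delta(W)$ for $k$ odd.
\end{lemma}

\begin{proof}
A summand $z^0$ suspends $S^W$ twice, so it changes neither the cohomology nor $\delta(W)$. We may thus assume $W^\T=0$. Since $\cC[n]$ has degree $n^2$, the line bundle $\cO(-D(W))$ has degree $-\delta(W)<0$. Hence $h^0=0$, and Riemann--Roch in genus one gives $h^1=\delta(W)$. Now apply Theorem \ref{thm:greenlees}.
\end{proof}

Next we recall the cells. Write $V=z^{n_1}\oplus\dots\oplus z^{n_N}$, with the weights in any order, and set
\[
P_j:=\CP(z^{n_1}\oplus\dots\oplus z^{n_j}),\qquad W_j:=\bigoplus_{i<j}z^{n_i-n_j}.
\]
Then $P_N=\CP(V)$, and $P_1$ is a point, which we take as basepoint. For $2\le j\le N$ the map
\[
B(W_j)\longrightarrow P_j,\qquad x\longmapsto\bigl[x_1:\dots:x_{j-1}:\sqrt{1-|x|^2}\,\bigr]
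\]
is equivariant. It sends $S(W_j)$ onto $P_{j-1}$, and the open disc bijectively onto $P_j\setminus P_{j-1}$. So $P_j$ is obtained from $P_{j-1}$ by attaching $B(W_j)$, and there is an exact sequence
\begin{equation}
\label{eq:les}
\begin{split}
\ect^{k-1}(P_{j-1})\xrightarrow{\ \partial\ }\ect^k(S^{W_j})&\longrightarrow\ect^k(P_j)\\
&\longrightarrow\ect^k(P_{j-1})\xrightarrow{\ \partial\ }\ect^{k+1}(S^{W_j}).
\end{split}
\end{equation}

The isotypic case is a standard non-equivariant calculation.

\begin{lemma}
\label{lem:isotypic}
If $V=\alpha z^n$, then $\ect^k(\CP(V))\cong\C^{\alpha-1}$ for all $k\in\Z$.
\end{lemma}

\begin{proof}
All the actions are trivial, and $\partial$ is induced by the attaching map $S^{2j-3}\to\CP^{j-2}$. This map is stably of finite order, because rational stable homotopy is reduced rational homology \cite{serre} and $H_{2j-3}(\CP^{j-2};\Q)=0$. Our groups are complex vector spaces, so $\partial=0$. By \eqref{eq:les}, each of the $\alpha-1$ cells adds $\dim\ect^k(S^{2j-2})=1$ to the dimension in degree $k$.
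\end{proof}

In the remaining case we use our freedom to order the weights.

\begin{theorem}
\label{thm:general}
If $V=\bigoplus_n\alpha_nz^n$ is not isotypic, then $\ect^k(\CP(V))$ is zero for $k$ even and has dimension $d=\sum_{p<q}\alpha_p\alpha_q(p-q)^2$ for $k$ odd.
\end{theorem}

\begin{proof}
Order the weights so that $n_1\ne n_2$. Then $W_j$ is non-trivial for every $j\ge2$. This is clear for $j=2$, and for $j>2$ it holds because $n_j$ cannot equal both $n_1$ and $n_2$.

By Lemma \ref{lem:sphere} none of the spheres $S^{W_j}$ has cohomology in even degrees. By \eqref{eq:les} and induction from the point $P_1$, neither does any $P_j$. For $k$ odd the two outer terms of \eqref{eq:les} therefore vanish, so that
\[
\dim\ect^k(P_j)=\dim\ect^k(P_{j-1})+\delta(W_j).
\]
Summing over $j$ gives
\[
\dim\ect^k(\CP(V))=\sum_{1\le i<j\le N}(n_i-n_j)^2=d,
\]
since two distinct weights $p<q$ occur as $\{n_i,n_j\}$ for exactly $\alpha_p\alpha_q$ pairs $i<j$.
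\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
The order matters. For $V=2z^0\oplus z$, the order $(0,1,0)$ gives the spheres $S^{z^{-1}}$ and $\Sigma^2S^{z}$. Each contributes one dimension in odd degrees, and $d=2$. The order $(0,0,1)$ gives $S^2$ and $S^{2z^{-1}}$ instead, and the even cohomology of $S^2$ has to be cancelled by a non-zero boundary map.
\end{rem}

\section{Elliptic cohomology of $\Gr_r(V)$}
\label{sec:gr}

Let $\Gr_r(V)$ be the $\T$-space of complex $r$-planes in $V=z^{n_1}\oplus\dots\oplus z^{n_N}$, and let $e_1,\dots,e_N$ be the standard basis. For a subset $I\subset\{1,\dots,N\}$ of size $r$, the open Schubert cell of $I$ consists of the planes with a basis
\[
e_j+\sum_{i<j,\ i\notin I}x_{ij}e_i\qquad(j\in I).
\]
The coordinates $x_{ij}$ identify this cell with the representation
\[
W_I:=\bigoplus_{i<j,\ i\notin I,\ j\in I}z^{n_i-n_j}.
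\]
The cell of $I_0=\{1,\dots,r\}$ is a point. The space $\Gr_r(V)$ is built from this point by attaching the discs $B(W_I)$, for $I\ne I_0$, along equivariant maps in order of increasing dimension \cite[Section 3]{cgk:univ}.

\begin{theorem}
\label{thm:gr}
Suppose that $V$ is not isotypic and $1\le r\le N-1$, and let $d$ be as in Theorem \ref{thm:main}. Then $\ect^k(\Gr_r(V))$ is zero for $k$ even and has dimension $\binom{N-2}{r-1}d$ for $k$ odd.
\end{theorem}

\begin{proof}
Order the weights so that $n_r\ne n_{r+1}$. We claim that $W_I$ is non-trivial for every $I\ne I_0$. Choose $i\le r<j$ with $i\notin I$ and $j\in I$, and suppose that $\T$ acts trivially on $W_I$. The summand indexed by $(i,j)$ gives $n_i=n_j$. Now let $i<l<j$. If $l\in I$, the summand $(i,l)$ gives $n_l=n_i$. If $l\notin I$, the summand $(l,j)$ gives $n_l=n_j$. Hence $n_i=n_{i+1}=\dots=n_j$, which contradicts $n_r\ne n_{r+1}$.

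The induction in the proof of Theorem \ref{thm:general} used only that the attached discs belong to non-trivial representations. It therefore shows that the even cohomology of $\Gr_r(V)$ vanishes, and that each odd group has dimension $\sum_I\delta(W_I)$. Given $i<j$, exactly $\binom{N-2}{r-1}$ subsets $I$ contain $j$ and omit $i$. Thus
\[
\sum_I\delta(W_I)=\binom{N-2}{r-1}\sum_{i<j}(n_i-n_j)^2=\binom{N-2}{r-1}d. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{barucco:t2}
M. Barucco, \emph{An algebraic model for rational $T^2$-equivariant elliptic cohomology}, arXiv:2205.09660 (2022).

\bibitem{barucco:cpv}
M. Barucco, \emph{Rational circle-equivariant elliptic cohomology of $\CP(V)$}, arXiv:2210.05527 (2022).

\bibitem{bdn}
S. Basu, V. Doem and C. Nahak, \emph{Rational stable homotopy type of equivariant projective spaces and Grassmannians}, arXiv:2601.02940 (2026).

\bibitem{cgk:fgl}
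M. Cole, J.P.C. Greenlees and I. Kriz, \emph{Equivariant formal group laws}, Proc. London Math. Soc. \textbf{81} (2000), 355--386.

\bibitem{cgk:univ}
M. Cole, J.P.C. Greenlees and I. Kriz, \emph{The universality of equivariant complex bordism}, Math. Z. \textbf{239} (2002), 455--475.

\bibitem{greenlees}
J.P.C. Greenlees, \emph{Rational $S^1$-equivariant elliptic cohomology}, Topology \textbf{44} (2005), 1213--1279.

\bibitem{groj}
I. Grojnowski, \emph{Delocalised equivariant elliptic cohomology}, in: Elliptic cohomology, London Math. Soc. Lecture Note Ser. \textbf{342}, Cambridge University Press, 2007.

\bibitem{lewis}
L.G. Lewis, Jr., \emph{The $RO(G)$-graded equivariant ordinary cohomology of complex projective spaces with linear $\Z/p$ actions}, in: Algebraic topology and transformation groups, Lecture Notes in Math. \textbf{1361}, Springer, 1988, 53--122.

\bibitem{lush}
K. Lush, \emph{Complex projective spaces in rational $SO(2)$-equivariant stable homotopy theory}, arXiv:2610.28039 (2026).

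\bibitem{serre}
J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. \textbf{58} (1953), 258--294.

\end{thebibliography}

\end{document}
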